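\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
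\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ecodim}{ecodim}

\begin{document}

\title[Jets of arc type and minimal log discrepancies]
{Families of jets of arc type and divisors of minimal log discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of de Fernex and Wang says that, at an isolated higher compound
Du Val singularity, families of arcs are in bijection with families of jets
of any sufficiently high order. We give a short proof. A dimension count
shows that each family of jets contains the truncated arcs of a divisor of
minimal log discrepancy. Cramer's rule, applied to the canonical form along
a wedge, shows that the arcs of such a divisor form an irreducible
component. The proof uses neither the minimal model program nor any earlier
solution of the Nash problem, and it covers all canonical locally complete
intersection singularities of maximal embedding codimension.
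\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be an isolated singular point of a variety $X$. Nash \cite{Nas95}
showed that the set $X_\infty^x$ of arcs through $x$ has finitely many
irreducible components, and that each of them comes from a divisor on a
resolution. They are known as \emph{Nash families of arcs}. The components
of the set $X_m^x$ of $m$-jets through $x$, the \emph{families of jets},
have no such description in general. Still, for $m \gg 1$ each Nash family
truncates into exactly one family of jets, and the resulting map $\Psi_m^x$
is injective \cite{dFW24}. The families in its image are said to be
\emph{of arc type}.

For Du Val singularities, Mourtada \cite{Mou14} computed the families of
jets from the equations and found, in high order, one for each exceptional
curve of the minimal resolution. De Fernex and Wang introduced
\emph{higher compound Du Val singularities} (Definition~\ref{d:hcDV}), a
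class that contains compound Du Val singularities and has members of every
embedding codimension. Their main theorem is the following.

\begin{introtheorem}[{\cite[Theorem~34]{dFW24}}; see Theorem~\ref{t:main}]
\label{t:A}
If $x \in X$ is an isolated higher compound Du Val singularity, then
$\Psi_m^x$ is bijective for all $m \gg 1$.
\end{introtheorem}

The proof in \cite{dFW24} has three stages. A divisor of minimal log
discrepancy is attached to each family of jets by going through the proof
of inversion of adjunction in an ambient space. When this divisor is
crepant, it is extracted on a terminal model by \cite{BCHM10}, and then it
defines a Nash family by the main theorem of \cite{dFD16}, which includes
the solution of the Nash problem for surfaces \cite{FdBPP12}. The general
case is reduced to the crepant one by comparing the jets of $X$ with those
of a linear section, using Mather discrepancies and Teissier's idealistic
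Bertini theorem. We know of no other proof in this generality. Rational
double points of surfaces are treated in all characteristics, by a
computation for each type, in \cite{dFW25}, and Theorem~\ref{t:A} is applied
to a question of Johnson and Koll\'ar in \cite{FLZ26}.

Our aim is to give a simpler proof. The second and third stages are replaced
by one direct argument, which gives the next result.

\begin{introtheorem}[Theorem~\ref{t:component}]
\label{t:B}
Let $x$ be a closed singular point of a variety $X$ with Gorenstein
canonical singularities. Every divisor computing $\mld_x(X)$ defines an
irreducible component of $X_\infty^x$.
\end{introtheorem}

Here is the idea. Put $a = \mld_x(X)$, and deform the generic arc of the
divisor, with parameter $s$, among the arcs through $x$. The value of the
canonical form on vector fields tangent to $t=0$ is always divisible by
$t^a$, and vector fields that do not move $s$ already give $t^a$ times a
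unit. By Cramer's rule, $\partial/\partial s$ acts on the functions of $X$
as a combination of these vector fields with regular coefficients. It
follows that the valuation of the arc does not change in the deformation.

The first stage becomes a dimension count on $X$ itself, and we obtain
Theorem~\ref{t:A} under a numerical hypothesis.

\begin{introtheorem}[Theorem~\ref{t:bijective}]
\label{t:C}
Let $X$ be a locally complete intersection variety of dimension $d$ with
canonical singularities, and let $x$ be a closed singular point of embedding
codimension $e$. If $\mld_x(X) \ge d-e$, then for $m \gg 1$ the divisors
computing $\mld_x(X)$, the non-degenerate components of $X_\infty^x$, and
the components of $X_m^x$ are in natural bijection.
\end{introtheorem}

Apart from resolution of singularities, the proof of Theorem~\ref{t:A}
quotes three general results: a form of Hensel's lemma for jets, Reguera's
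curve selection lemma, and the statement of inversion of adjunction. The
last one serves only to check the inequality $\mld_x(X) \ge d-e$. The
original proof also depends on all three, on the second through
\cite{dFD16}.

Several ideas are borrowed. The use of wedges is due to Lejeune-Jalabert and
Reguera \cite{LJ80,Reg06}. Canonical forms were pulled back along wedges,
with the differentials of the coefficient field included, in \cite{dFD16}.
There the wedge is resolved and a negativity lemma is applied; what is new
here is the vector field that makes these steps unnecessary. The count of
equations in Theorem~\ref{t:bijective} comes from \cite{dFW24}, and the
passage to jets of high order along a non-degenerate arc comes from
\cite{EM04}.

The ground field $k$ is algebraically closed and has characteristic zero.

\section{Arcs, jets, and wedges}

Let $X$ be a variety of dimension $d$, with jet schemes $X_m$, arc space
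$X_\infty$, and truncation maps $\psi_m \colon X_\infty \to X_m$ and
$\pi_{m,n} \colon X_m \to X_n$. Arcs and jets are points of these schemes,
not necessarily closed. An arc with residue field $K$ is viewed as a
morphism $\Spec K[[t]] \to X$. We write $\alpha_n$ for the image in $X_n$ of
an arc or jet $\alpha$, and $\dim \beta$ for the dimension of the closure of
a jet $\beta$. For a closed set $\Sigma \subset X$, the sets of arcs and
jets based at points of $\Sigma$ are denoted by $X_\infty^\Sigma$ and
$X_m^\Sigma$.

The order $\ord_\alpha(\Jac_X)$ of the Jacobian ideal along an arc or jet
can only increase under specialization. An arc is \emph{non-degenerate} if
this order is finite, that is, if the arc sends the generic point of
$\Spec K[[t]]$ into $X_\reg$. An irreducible closed set of arcs is
non-degenerate if its generic point is. We use Hensel's lemma in the
following form, obtained by applying the cited statements over an algebraic
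closure of the residue field of $\beta$.

\begin{lemma}[{\cite[Propositions~4.1(i) and~4.4(ii)]{EM09}}]
\label{l:hensel}
Let $\beta \in X_m$ and $j = \ord_\beta(\Jac_X)$, and suppose that
$n+j \le m \le 2n$. Then $\beta_n = \alpha_n$ for an arc $\alpha$ with
$\ord_\alpha(\Jac_X) = j$, and the fiber $\pi_{m,n}^{-1}(\beta_n)$ is
irreducible of dimension $d(m-n)+j$.
\end{lemma}

For a prime divisor $E$ over $X$, the \emph{maximal divisorial set} $C_X(E)$
is the closure of the set of arcs $\alpha$ with $\ord_\alpha = \ord_E$.
Suppose that $E$ is a smooth divisor on a resolution $Y$. The arcs on $Y$
through $E$ form an irreducible set, whose generic point $\tilde\eta$ meets
$E$ transversally at the generic point of $E$. Its image $\eta \in X_\infty$
satisfies $\ord_\eta = \ord_E$ and is the generic point of $C_X(E)$.

A \emph{wedge} is a morphism $\Spec K[[s,t]] \to X$, for a field extension
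$K/k$. Its \emph{special arc} is obtained by setting $s=0$, and its
\emph{generic arc} is given by the inclusion $K[[s,t]] \subset K((s))[[t]]$.

\begin{theorem}[Curve selection lemma {\cite[Corollary~4.8]{Reg06}}]
\label{t:csl}
If $C \subset X_\infty$ is an irreducible closed set strictly containing
$C_X(E)$, then there is a wedge whose special arc is the generic point of
$C_X(E)$, up to a field extension, and whose generic arc lies in
$C \setminus C_X(E)$.
\end{theorem}

\section{Log discrepancies and derivations}

Let $X$ be normal with $K_X$ Cartier. A prime divisor $E$ on a resolution
$Y$ has \emph{log discrepancy} $a_E(X) = \ord_E(K_{Y/X})+1$, and $X$ is
\emph{canonical} if all these numbers are at least $1$. The infimum of
$a_E(X)$ over the divisors with center $x$ is $\mld_x(X)$, and a divisor
with center $x$ that attains it is said to \emph{compute} $\mld_x(X)$.

\begin{theorem}[Inversion of adjunction {\cite[Theorem~1.1]{EM04}}]
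\label{t:ioa}
Let $X$ be a normal locally complete intersection variety, $H \subset X$ a
normal effective Cartier divisor of positive dimension, and $x \in H$ a
closed point. Then $\mld_x(H)$ is the infimum of $a_E(X) - \ord_E(H)$ over
the divisors $E$ over $X$ with center $x$. In particular,
$\mld_x(X) \ge \mld_x(H)+1$.
\end{theorem}

\begin{setting}
\label{s:setting}
Let $X$ be an affine variety of dimension $d$ with canonical singularities
whose canonical sheaf is generated by a form $\omega$, and let
$x \in \Sing X$ be a closed point. Fix a log resolution $f \colon Y \to X$
of $\mathfrak m_x \cdot \Jac_X$ that is an isomorphism over $X_\reg$, and
let $E_i$ be the components of the simple normal crossing divisor
$f^{-1}(\Sing X)$. The fiber $f^{-1}(x)$ is a union of some of the $E_i$.
Any given divisor with center $x$ can be arranged to be one of them.
\end{setting}

Let $R$ be a domain containing $k$, with fraction field $F$, and let
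$\phi \colon \Spec R \to X$ send the generic point into $X_\reg$. Then
$\Der_k(\cO(X),F)$ is an $F$-vector space of dimension $d$, and $\omega$ is
a nonzero alternating $d$-linear form on it. For $k$-derivations
$\partial_1,\dots,\partial_d$ of $R$, we denote by
$\omega_\phi(\partial_1,\dots,\partial_d) \in F$ its value on the vectors
$\partial_i \circ \phi^\sharp$. Explicitly, if
$\omega = g\,dy_1 \wedge \dots \wedge dy_d$ near the image of the generic
point, then
\begin{equation}
\label{e:det}
\omega_\phi(\partial_1,\dots,\partial_d) = g \det(\partial_i y_l),
\end{equation}
where functions are identified with their pull-backs. If $R$ is a discrete
valuation ring, then $\phi$ lifts to $\tilde\phi \colon \Spec R \to Y$, and
we set
\[
\lambda(\phi) := \sum_i a_{E_i}(X) \ord_{\tilde\phi}(E_i).
\]
Note that $\lambda(\phi) \ge \mld_x(X)$ if $\phi$ sends the closed point to
$x$.

\begin{lemma}
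\label{l:order}
If $R$ is a discrete valuation ring, then
$\omega_\phi(\partial_1,\dots,\partial_d) \in R$. If moreover each
$\partial_i$ preserves the maximal ideal, then this element has order at
least $\lambda(\phi)$.
\end{lemma}

\begin{proof}
Say that $E_1,\dots,E_c$ are the components through the image in $Y$ of the
closed point, and let $a_l = a_{E_l}(X) \ge 1$. Near that image, take
\'etale coordinates $y_1,\dots,y_d$ with $E_l = \{y_l=0\}$ for $l \le c$.
For some unit $u$,
\begin{equation}
\label{e:log}
f^*\omega = u\, y_1^{a_1} \cdots y_c^{a_c}\,
\frac{dy_1}{y_1} \wedge \dots \wedge \frac{dy_c}{y_c}
\wedge dy_{c+1} \wedge \dots \wedge dy_d.
\end{equation}
This form is regular, which gives the first claim. The second follows
because a derivation $\partial$ preserving the maximal ideal satisfies
$\partial y/y \in R$ for all nonzero $y \in R$.
\end{proof}

The next estimate is a version of the upper bound in the change of variables
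formula of Denef and Loeser \cite{DL99} (cf.\ \cite{dFEI08,dFD20}). It
follows quickly from Lemma~\ref{l:order}.

\begin{lemma}
\label{l:dimension}
Assume in addition that $X$ is locally a complete intersection. For every
non-degenerate arc $\alpha$ and every $n$,
\[
\dim \alpha_n \le d(n+1)
- \min\{n+1,\ \ord_\alpha(\Jac_X) + \lambda(\alpha)\}.
\]
\end{lemma}

\begin{proof}
Embed $X$ in $\A^N$ and write $\alpha = z(t) \in K[[t]]^N$. Let
$T \subset K[[t]]^N$ be the kernel of the Jacobian matrix of the equations
of $X$, evaluated at $z(t)$. It is a direct summand of rank $d$. Each
$\partial \in \Der_k(K)$ acts on $K[[t]]$ coefficientwise, and the vectors
$\partial z(t)$ generate a submodule $L \subset T$. In a suitable basis of
$T$ we have $L = \bigoplus_{i=1}^d t^{l_i}K[[t]]$, where $t^\infty = 0$, and
$\sum l_i$ is the least order of a maximal minor of a matrix with rows
$\partial_1 z(t),\dots,\partial_d z(t)$.

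By the adjunction formula for complete intersections, each form
$dz_{i_1} \wedge \dots \wedge dz_{i_d}$ equals $\Delta\,\omega$ for some
$\Delta \in \Jac_X$. The corresponding minor is
$\Delta(z(t))\,\omega_\alpha(\partial_1,\dots,\partial_d)$, so
Lemma~\ref{l:order} gives
$\sum l_i \ge \ord_\alpha(\Jac_X) + \lambda(\alpha)$.

Now choose a transcendence basis of the residue field of $\alpha_n$ among
the coefficients of $z(t) \bmod t^{n+1}$. The dual derivations extend to
$K$, and they give $\dim\alpha_n$ elements of $L$ that are $K$-linearly
independent modulo $t^{n+1}$. Hence
\[
\dim\alpha_n \le d(n+1) - \sum_i \min\{n+1,l_i\}
\le d(n+1) - \min\Big\{n+1,\sum_i l_i\Big\}. \qedhere
\]
\end{proof}

\section{Divisors of minimal log discrepancy}

\begin{theorem}
\label{t:component}
Let $X$ be a variety with canonical singularities and $K_X$ Cartier, and let
$x \in \Sing X$ be a closed point. If $E$ computes $\mld_x(X)$, then
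$C_X(E)$ is an irreducible component of $X_\infty^x$.
\end{theorem}

\begin{proof}
We may work in Setting~\ref{s:setting}, with $E = E_1$. Put $a = a_E(X)$.
Suppose that the statement fails. By Theorem~\ref{t:csl}, there is a wedge
$\phi \colon \Spec S \to X$, with $S = K[[s,t]]$, whose special arc $\eta$
is the generic point of $C_X(E)$ and whose generic arc $\gamma$ lies in
$X_\infty^x \setminus C_X(E)$. Since $\eta^\sharp$ is injective,
$\phi^\sharp$ embeds $k(X)$ in $S_{(s)}$. We will reach a contradiction by
showing that $\ord_\gamma = \ord_E$.

Apply Lemma~\ref{l:order} to the localizations of $S$ at its primes of
height one. The prime $(t)$ maps to $x$, and $a = \mld_x(X)$. As $S$ is
factorial, we get
\begin{equation}
\label{e:divisible}
\omega_\phi(\delta_1,\dots,\delta_d) \in t^a S
\quad\text{for all $k$-derivations $\delta_i$ of $S$ preserving $(t)$.}
\end{equation}

We next find derivations for which the quotient by $t^a$ is a unit. Take
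\'etale coordinates $y_1,\dots,y_d$ near the generic point of $E$, with
$E = \{y_1=0\}$. Along $\tilde\eta$, the function $y_1$ has order one, and
the constant terms $c_2,\dots,c_d \in K$ of $y_2,\dots,y_d$ are
algebraically independent over $k$. Choose
$\partial_2,\dots,\partial_d \in \Der_k(K)$ such that the matrix
$(\partial_i c_l)$ is the identity, let them act on power series
coefficientwise, and put $\partial_1 = t\,\partial/\partial t$. By
\eqref{e:log},
\[
\omega_\eta(\partial_1,\dots,\partial_d) = u\,y_1^a
\det\Big(\frac{\partial_i y_1}{y_1},\ \partial_i y_2,\ \dots,\
\partial_i y_d\Big)_{1 \le i \le d}.
\]
Modulo $t$, the first row of this matrix is $(1,0,\dots,0)$ and its lower
right block is the identity. Thus $\omega_\eta(\partial_1,\dots,\partial_d)$
has order exactly $a$. The $\partial_i$ commute with setting $s=0$, so by
\eqref{e:det} this series is the reduction modulo $s$ of
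$\omega_\phi(\partial_1,\dots,\partial_d)$. In view of \eqref{e:divisible},
\begin{equation}
\label{e:unit}
\omega_\phi(\partial_1,\dots,\partial_d) \in t^a S^\times.
\end{equation}

In particular, the vectors $\partial_i \circ \phi^\sharp$ form a basis of
$\Der_k(\cO(X),F)$, where $F$ is the fraction field of $S$. Let
$\partial_s = \partial/\partial s$, which also preserves $(t)$. By Cramer's
rule,
$\partial_s \circ \phi^\sharp = \sum b_i\,\partial_i \circ \phi^\sharp$
with
\[
b_i = \frac{\omega_\phi(\partial_1,\dots,\partial_{i-1},\partial_s,
\partial_{i+1},\dots,\partial_d)}{\omega_\phi(\partial_1,\dots,\partial_d)},
\]
and $b_i \in S$ by \eqref{e:divisible} and \eqref{e:unit}. Therefore
$\xi := \partial_s - \sum b_i\partial_i$ is a derivation of $S$ such that
\[
\xi \circ \phi^\sharp = 0, \qquad \xi(s) = 1, \qquad \xi(t) = -b_1t.
\]

Let $h \in \cO(X)$ be nonzero, and write $\phi^\sharp(h) = t^n g$ with
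$g \in S \setminus (t)$. From $\xi(t^ng) = 0$ we get $\xi(g) = nb_1g$. So
the derivation $\bar\xi$ induced on $S/(t) = K[[s]]$ sends $\bar g \ne 0$ to
a multiple of itself. But $\bar\xi(s) = 1$, so in characteristic zero
$\bar\xi$ lowers the order of every nonzero non-unit of $K[[s]]$. Hence $g$
is a unit, and $\ord_\gamma(h) = n = \ord_\eta(h)$. This proves that
$\ord_\gamma = \ord_E$, which contradicts $\gamma \notin C_X(E)$.
\end{proof}

\begin{remark}
The theorem remains true if only a multiple $rK_X$ is Cartier. Take for
$\omega$ a generator of $\cO_X(rK_X)$, and raise the determinant in
\eqref{e:det} to the power $r$. All the orders in Lemma~\ref{l:order},
\eqref{e:divisible} and \eqref{e:unit} are then multiplied by $r$. Cramer's
rule gives $b_i^r \in S$, hence $b_i \in S$, and the rest is unchanged. For
terminal threefolds, this statement is Conjecture~B of Lin \cite{Lin25}, who
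proved it in type $cAx/2$. We will not use it.
\end{remark}

\section{Families of jets and their arcs}

We first construct the map $\Psi_m^\Sigma$, by a condensed form of the
argument in \cite{dFW24}. Let $X$ be any variety and $\Sigma \subset X$ a
nonempty closed set. Let $\Gamma$ be the set of generic points of the
non-degenerate components of $X_\infty^\Sigma$. This set is finite: the
non-degenerate arcs lift to a resolution that is an isomorphism over
$X_\reg$, and on a smooth variety the arcs through an irreducible closed set
form an irreducible set. Put
$\mu = \max_{\alpha \in \Gamma} \ord_\alpha(\Jac_X)$. As $X_\infty$ has the
inverse limit topology, we can fix $\nu \ge \mu$ such that $\alpha'_\nu$
does not specialize to $\alpha_\nu$ for any distinct
$\alpha,\alpha' \in \Gamma$.

\begin{proposition}[{\cite[Theorem~4]{dFW24}}]
\label{p:injective}
For $m \ge \mu+\nu$, the image of each non-degenerate component $C$ of
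$X_\infty^\Sigma$ lies in a unique component $\Psi_m^\Sigma(C)$ of
$X_m^\Sigma$, and the map $\Psi_m^\Sigma$ is injective.
\end{proposition}

\begin{proof}
Let $\alpha \in \Gamma$, and let $D$ be a component of $X_m^\Sigma$
containing $\alpha_m$, with generic point $\beta$. Then
$\ord_\beta(\Jac_X) \le \mu$, so Lemma~\ref{l:hensel} applies with
$n = m-\mu \ge \nu$. Thus $\beta_n$ is the truncation of a non-degenerate
arc through $\Sigma$, and so it is a specialization of $\alpha'_n$ for some
$\alpha' \in \Gamma$. Since $\beta_n$ specializes to $\alpha_n$, we must
have $\alpha' = \alpha$ and $\beta_n = \alpha_n$. Hence $D$ determines
$\alpha$. Conversely, $\pi_{m,n}^{-1}(\alpha_n)$ is an irreducible subset of
$X_m^\Sigma$ containing $\beta$, so its closure is $D$. Hence $\alpha$
determines $D$.
\end{proof}

We come to surjectivity. The \emph{embedding codimension} $\ecodim(R)$ of a
Noetherian local ring is its embedding dimension minus its dimension.

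\begin{theorem}
\label{t:bijective}
Let $X$ be a locally complete intersection variety of dimension $d$ with
canonical singularities, let $x \in \Sing X$ be a closed point, and put
$e = \ecodim(\cO_{X,x})$. Assume that $\mld_x(X) \ge d-e$.
\begin{enumerate}
\item
For every $m \ge 1$, each component of $X_m^x$ contains $\psi_m(C_X(E))$ for
some divisor $E$ computing $\mld_x(X)$. Moreover, $\mld_x(X) = d-e$.
\item
The map $\Psi_m^x$ is bijective for $m \ge \mu+\nu$, and the non-degenerate
components of $X_\infty^x$ are exactly the sets $C_X(E)$ with $E$ computing
$\mld_x(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may work in Setting~\ref{s:setting}. Put $a = d-e$, and let $D$ be a
component of $X_m^x$. Write
$\widehat\cO_{X,x} = k[[z_1,\dots,z_{d+e}]]/(h_1,\dots,h_e)$, with each
$h_i$ of order at least two. For $p \ge 1$, the set $X_p^x$ is defined in
$\A^{(d+e)p}$ by the coefficients of $t^2,\dots,t^p$ in the series
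$h_i(z(t))$. So $\dim D \ge (d+e)m - e(m-1) = dm+e$. For $p \ge m$, the set
$\pi_{p,m}^{-1}(D)$ is defined in $D \times \A^{(d+e)(p-m)}$ by $e(p-m)$
equations, and therefore
\begin{equation}
\label{e:count}
\text{every component of $\pi_{p,m}^{-1}(D)$ has dimension at least $dp+e$.}
\end{equation}

The component $D$ is closed and stable under the rescalings $t \mapsto ct$,
so it contains the constant jet at $x$. Substituting $t^{m+1}$ for $t$ in
any non-degenerate arc through $x$, we thus obtain a non-degenerate arc
$\gamma$ with $\gamma_m \in D$. Put $n = m+d+\ord_\gamma(\Jac_X)$, and let
$\beta$ be the generic point of a component of $\pi_{2n,m}^{-1}(D)$
containing $\gamma_{2n}$. Then $j := \ord_\beta(\Jac_X) \le n-d$. By
Lemma~\ref{l:hensel} and \eqref{e:count}, there is an arc $\alpha$ with
$\alpha_n = \beta_n$ and $\ord_\alpha(\Jac_X) = j$, and
\begin{equation}
\label{e:lower}
\dim\alpha_n \ge (2dn+e) - (dn+j) = d(n+1) - (j+a).
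\end{equation}
Since $j+a < n+1$, Lemma~\ref{l:dimension} forces $\lambda(\alpha) \le a$.

The lift $\tilde\alpha$ meets a component $E$ of $f^{-1}(x)$, and
\[
a \le \mld_x(X) \le a_E(X) \le \lambda(\alpha) \le a.
\]
So $E$ computes $\mld_x(X) = a$. As all the $a_{E_i}(X)$ are positive,
$\tilde\alpha$ has order one along $E$ and meets no other $E_i$. The generic
point $\eta$ of $C_X(E)$ specializes to $\alpha$, and its lift has the same
orders along the $E_i$. Hence $\lambda(\eta) = a$ and
$\ord_\eta(\Jac_X) = j$. Lemma~\ref{l:dimension} and \eqref{e:lower} now
give $\dim\eta_n \le \dim\alpha_n$, so $\eta_n = \alpha_n$. It follows that
$\eta_m = \beta_m \in D$, which proves (1).

By Theorem~\ref{t:component}, the sets $C_X(E)$ with $E$ computing
$\mld_x(X)$ belong to the domain of $\Psi_m^x$. By (1), they map onto its
target. Since $\Psi_m^x$ is injective, it is bijective and its domain has no
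other elements. This proves (2).
\end{proof}

\section{Higher Du Val and higher compound Du Val singularities}

\begin{definition}[\cite{dFW24}]
\label{d:hcDV}
A point $x$ of a normal locally complete intersection variety $V$ of
dimension at least two is a \emph{higher Du Val singularity} if
\[
\mld_x(V) = \dim(\cO_{V,x}) - \ecodim(\cO_{V,x}) = 1.
\]
A closed point $x$ of a variety $X$ is a \emph{higher compound Du Val
singularity} if there is an $r \ge 0$ such that the intersection of $X$ with
$r$ general hyperplanes through $x$ has a higher Du Val singularity at $x$.
\end{definition}

\begin{theorem}
\label{t:main}
Let $x \in X$ be an isolated higher compound Du Val singularity. For
$m \ge \mu+\nu$, the map $\Psi_m^x$ is a bijection from the set of
components of $X_\infty^x$ to the set of components of $X_m^x$. The
components of $X_\infty^x$ are the sets $C_X(E)$ with $E$ computing
$\mld_x(X)$.
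\end{theorem}

\begin{proof}
Let $X = V_0 \supset V_1 \supset \dots \supset V_r$ be the successive
sections, and put $d = \dim X$ and $e = \ecodim(\cO_{X,x})$. Each section
lowers both the dimension and the embedding dimension at $x$ by one, so
$d-e = r+1$.

By descending induction, each $V_i$ is a normal locally complete
intersection near $x$. Indeed, write $R = \cO_{V_i,x}$ and
$R/(h) = \cO_{V_{i+1},x}$. A minimal prime $P$ with $\dim R/P = \dim R$ is
strictly contained in the prime $(h)$, so $P = hP$ and hence $P = 0$. Thus
$h$ is a nonzerodivisor, and both properties lift from $R/(h)$ to $R$.

Applying Theorem~\ref{t:ioa} $r$ times gives $\mld_x(X) \ge r+1 = d-e$. As
the singularity is isolated, this also shows that $X$ is canonical near $x$,
so Theorem~\ref{t:bijective} applies. Finally, the only degenerate arc
through $x$ is the constant one, and by rescaling it lies in every $C_X(E)$
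with $E$ centered at $x$. So every component of $X_\infty^x$ is
non-degenerate.
\end{proof}

We also recover the solution of the Nash problem given in \cite{dFW24}. A
\emph{Nash valuation} is the valuation of the generic point of a component
of $X_\infty^{\Sing X}$. A \emph{terminal valuation} is the valuation of an
exceptional divisor on a minimal model over $X$, that is, on a projective
birational model $X' \to X$ with $X'$ terminal and $K_{X'}$ relatively nef.
Such models exist by \cite{BCHM10}, a fact needed only for condition (2)
below.

\begin{corollary}
Suppose that every point of $\Sing X$ is a higher Du Val singularity. For a
prime divisor $E$ over $X$, these conditions are equivalent:
\begin{enumerate}
\item $\ord_E$ is a Nash valuation;
\item $\ord_E$ is a terminal valuation;
\item $E$ is exceptional and $a_E(X) = 1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The variety $X$ is canonical, so the divisors in (3) appear on every
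resolution and are finite in number. Their centers are exactly the points of
$\Sing X$, which is therefore finite. Theorem~\ref{t:main} now gives the
equivalence of (1) and (3). On a minimal model $X'$, the divisor $K_{X'/X}$
is effective, exceptional and relatively nef, hence zero by the negativity
lemma \cite[Lemma~3.39]{KM98}. So $a_E(X) = a_E(X')$. Since $X'$ is
terminal, this number is $1$ if and only if $E$ is a divisor on $X'$. This
gives the equivalence of (2) and (3).
\end{proof}

\begin{thebibliography}{FdBPP12}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[dFD16]{dFD16}
T.~de Fernex and R.~Docampo,
\emph{Terminal valuations and the Nash problem},
Invent. Math. \textbf{203} (2016), 303--331.

\bibitem[dFD20]{dFD20}
T.~de Fernex and R.~Docampo,
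\emph{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[dFEI08]{dFEI08}
T.~de Fernex, L.~Ein, and S.~Ishii,
\emph{Divisorial valuations via arcs},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448.

\bibitem[dFW24]{dFW24}
T.~de Fernex and S.-H. Wang,
\emph{Families of jets of arc type and higher (co)dimensional Du Val
singularities},
C. R. Math. Acad. Sci. Paris \textbf{362} (2024), no.~S1, 119--139.

\bibitem[dFW25]{dFW25}
T.~de Fernex and S.-H. Wang,
\emph{Arcs on rational double points in arbitrary characteristic},
arXiv:2508.12423.

\bibitem[DL99]{DL99}
J.~Denef and F.~Loeser,
\emph{Germs of arcs on singular algebraic varieties and motivic integration},
Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[EM04]{EM04}
L.~Ein and M.~Musta\c{t}\u{a},
\emph{Inversion of adjunction for local complete intersection varieties},
Amer. J. Math. \textbf{126} (2004), 1355--1365.

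\bibitem[EM09]{EM09}
L.~Ein and M.~Musta\c{t}\u{a},
\emph{Jet schemes and singularities},
Algebraic geometry, Seattle 2005, Part~2, Proc. Sympos. Pure Math.
\textbf{80}, Amer. Math. Soc., 2009, 505--546.

\bibitem[FdBPP12]{FdBPP12}
J.~Fern\'andez de Bobadilla and M.~Pe Pereira,
\emph{The Nash problem for surfaces},
Ann. of Math. (2) \textbf{176} (2012), 2003--2029.

\bibitem[FLZ26]{FLZ26}
S.~Fu, Z.~Li, and H.~Zuo,
\emph{On two open problems by Johnson and Koll\'ar},
arXiv:2609.10481.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[LJ80]{LJ80}
M.~Lejeune-Jalabert,
\emph{Arcs analytiques et r\'esolution minimale des singularit\'es des
surfaces quasi-homog\`enes},
Lecture Notes in Math. \textbf{777}, Springer, 1980, 303--336.

\bibitem[Lin25]{Lin25}
K.-H.~S. Lin,
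\emph{On the Nash problem over 3-fold terminal singularities of type cAx/2},
arXiv:2512.18243.

\bibitem[Mou14]{Mou14}
H.~Mourtada,
\emph{Jet schemes of rational double point singularities},
Valuation theory in interaction, Eur. Math. Soc., 2014, 373--388.

\bibitem[Nas95]{Nas95}
J.~F. Nash, Jr.,
\emph{Arc structure of singularities},
Duke Math. J. \textbf{81} (1995), 31--38.

\bibitem[Reg06]{Reg06}
A.~J. Reguera,
\emph{A curve selection lemma in spaces of arcs and the image of the Nash
map},
Compos. Math. \textbf{142} (2006), 119--130;
corrigendum, \textbf{157} (2021), 641--648.

\end{thebibliography}

\end{document}
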